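\documentclass[12pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Sp}{\mathscr{S}p}
\newcommand{\Top}{\mathscr{T}op_*}
\newcommand{\der}{\partial}
\newcommand{\hder}{\widehat{\partial}_*}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\Mor}{\mathbf{Mor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
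\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\creff}{cr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Natural operations and towers of functors]{Natural operations and towers of functors in Goodwillie calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ching expressed the Goodwillie derivatives of a functor between pointed compactly generated $\infty$-categories as natural transformations between derivatives of spectrum-valued functors. We determine all natural operations with values in derivatives, linear or not, for functors between arbitrary differentiable $\infty$-categories: they are exactly the operations on bimodules over the derivatives of the identity. This gives the exact range of validity of Ching's formula, a variant that holds without restriction, and a uniqueness theorem for the composition maps in the chain rule.

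The proof rests on a realization theorem: every bimodule arises from a tower of polynomial functors. We deduce that the Morita $(\infty,2)$-category of non-unital stable operads is a localization of an $(\infty,2)$-category of differentiable $\infty$-categories and towers of functors. This replaces a quasi-adjunction conjectured by Ching, which we show does not exist in the form proposed.
\end{abstract}

\maketitle

Goodwillie calculus \cite{G} assigns to a functor $F:\cat C\to\cat D$ a sequence of derivatives
\[ \der_nF:\Sp(\cat C)^n\to\Sp(\cat D). \]
These are the symmetric multilinear functors between stabilizations that classify the layers of the Taylor tower of $F$. The functors that we differentiate will always be reduced and finitary: they preserve the zero object and filtered colimits. This paper asks which operations can be performed on the derivatives naturally in $F$.

Ching computed one family of such operations \cite[Theorems 0.2 and 3.1]{C}. For pointed compactly generated $\cat C$ and $\cat D$, and objects $X=(X_1,\dots,X_n)\in\Sp(\cat C)^n$ and $Y\in\Sp(\cat D)$, he proved that
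\begin{equation}\label{eq:ching}
\Map(Y,\der_nF(X))\simeq\Nat_{G:\cat D\to\Sp}\big(\der_1G(Y),\,\der_n(GF)(X)\big).
\end{equation}
Together with a Day convolution formula for $\der_n$, this allowed him to make the derivatives $\der_*I_{\cat C}$ of the identity into an $\infty$-operad, and $\der_*F$ into a bimodule. His proof starts from the functors corepresented by compact objects.

Blans and Blom \cite{BB1} have since constructed such operads and bimodules for all \emph{differentiable} $\infty$-categories, meaning pointed presentable $\infty$-categories in which filtered colimits commute with finite limits. They also proved the chain rule in that generality, extending \cite{AC1}. In particular there is a functor
\[ \der_*:\cat F(\cat C,\cat D)\to\cat B(\cat C,\cat D) \]
from reduced finitary functors to $(\der_*I_{\cat D},\der_*I_{\cat C})$-bimodules. When $\Sp(\cat C)$ is a localization of $\Sp$, and under dualizability hypotheses, Malin \cite{Ma} and Blans and Blom \cite{BB2} describe the Koszul duals of these structures, for spectrum-valued functors, by natural transformations into smash powers of $\Sigma^\infty_{\cat C}$.

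These results leave open whether the bimodule structure accounts for every operation. The question is not formal, because $\der_*$ is neither fully faithful nor essentially surjective, even as a functor from polynomial functors to truncated bimodules. The difference is measured by Tate constructions \cite{Mc,AC2}.

Our answer uses the following notion. A map of towers of bimodules is a \emph{weak equivalence} if, in each arity, it becomes an equivalence of pro-objects once the symmetric group action is forgotten. A functor $\Theta$ defined on bimodules is \emph{continuous} if $\Theta(M)\to\lim_k\Theta(M^k)$ is an equivalence for each weak equivalence $M\to(M^k)_k$. Every functor of finitely many underlying terms of a bimodule is continuous, however non-linear it may be. So are the forgetful functor to symmetric sequences and the identity functor on bimodules.

\begin{theorem}\label{thm:A}
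Let $\cat C$ and $\cat D$ be differentiable $\infty$-categories, let $\cat X$ be an $\infty$-category with sequential limits, and let $\Psi,\Theta:\cat B(\cat C,\cat D)\to\cat X$ be functors with $\Theta$ continuous. Then restriction along $\der_*$ is an equivalence of spaces of natural transformations
\[ \Hom(\Psi,\Theta)\xrightarrow{\ \sim\ }\Hom(\Psi\der_*,\Theta\der_*). \]
\end{theorem}

In particular, the free bimodule monad is the universal monad acting on derivatives (Corollary~\ref{cor:monad}). The hypothesis on $\Theta$ cannot be dropped: the conclusion fails for the homotopy orbits of $\der_2$ (Example~\ref{ex:orbits}).

Formula (\ref{eq:ching}) comes from one choice of $\Psi$ and $\Theta$, and we can now say exactly when it holds. For a stable presentable $\infty$-category $\cat A$, let $\cat A^\vee$ be the $\infty$-category of colimit-preserving functors $\cat A\to\Sp$.

\begin{theorem}\label{thm:B}
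Let $\cat D$ be a differentiable $\infty$-category.
\begin{enumerate}
\item For all differentiable $\cat C$, all $F\in\cat F(\cat C,\cat D)$ and all $n,X,Y$, there is an equivalence
\[ \Map(Y,\der_nF(X))\simeq\Nat_{G:\cat D\to\Sp(\cat D)}\big(\Nat(I_{\Sp(\cat D)},\der_1G),\,\Map(Y,\der_n(GF)(X))\big). \]
\item The canonical map from the left side of \textup{(\ref{eq:ching})} to the right side is an equivalence for all such $\cat C,F,n,X,Y$ if and only if the evaluation functor $\Sp(\cat D)\to\Sp(\cat D)^{\vee\vee}$ is fully faithful. This holds whenever $\Sp(\cat D)$ is dualizable, and it fails for some $\cat D$.
\end{enumerate}
\end{theorem}

One purpose of (\ref{eq:ching}) was to produce associative composition maps $\der_*G\circ\der_*F\to\der_*(GF)$; see \cite{Y,BB1} for other approaches. Theorem~\ref{thm:A} shows that the only freedom in choosing these maps comes from the composition product itself.

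\begin{theorem}\label{thm:C}
Let $\cat C$ be differentiable, and regard $\der_*$ as a functor from $\cat F(\cat C,\cat C)$ to symmetric sequences on $\Sp(\cat C)$. Composition with the lax monoidal functor of Blans and Blom is an equivalence from the space of lax monoidal structures on the identity functor of symmetric sequences to the space of lax monoidal structures on $\der_*$.
\end{theorem}

We deduce Theorem~\ref{thm:A} from the fact that the Tate obstructions disappear when functors are replaced by towers of functors. Call such a tower \emph{steady} if, for each $n$, its tower of $n$th derivatives is pro-constant once the $\Sigma_n$-action is forgotten.

\begin{theorem}\label{thm:D}
Every bimodule in $\cat B(\cat C,\cat D)$ is the limit of the derivatives of a steady tower of polynomial functors. Moreover $\cat B(\cat C,\cat D)$ is the localization of the $\infty$-category of steady towers at the maps that are weak equivalences on derivatives. These localizations are the mapping $\infty$-categories of an $(\infty,2)$-category, which is equivalent to the Morita $(\infty,2)$-category of all non-unital stable operads and bimodules.
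\end{theorem}

At the end of \cite[Section 5]{C}, Ching constructs a functor $\eta$ from $\cat C$ to algebras over $\der_*I_{\cat C}$, and conjectures that it is the unit of a quasi-adjunction between $\infty$-categories and stable operads. We show in Section~\ref{sec:morita} that $\eta$ is always zero, so that the conjecture fails as stated. Theorem~\ref{thm:D} is a corrected form of it.

Pro-objects have been used in this subject before. Arone and Ching \cite{AC3} classify Taylor towers of spectrum-valued functors on spaces or spectra by modules over pro-operads, and Blom and Ching \cite{BC} have announced an extension to general sources. Those pro-objects retain the symmetric group actions in order to record the Tate data. Our weak equivalences are chosen so as to forget it.

\subsection*{Technical background}
We use $\infty$-categories as in \cite{HTT,HA}. All operads and bimodules are those of Blans and Blom, and the results of theirs that we need are stated in Section~\ref{sec:bimod} and in the proof of Lemma~\ref{lem:surj}. We do not compare these operads with the $\infty$-operads of \cite{C}, and no argument depends on such a comparison. Functor categories with large source are formed in a larger universe.

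\subsection*{Notation}
The letters $\cat C,\cat D$ denote differentiable $\infty$-categories, and $\Sigma^\infty_{\cat C}\dashv\Omega^\infty_{\cat C}$ is the stabilization adjunction, both of whose functors are reduced and finitary. We write $\Hom$ for mapping spaces, $\Map$ for mapping spectra, and $\Nat$ for mapping spectra between functors with stable target. A subscript on $\Hom$ or $\Nat$ may indicate the variable. The sphere spectrum is $S$, and $\delta$ denotes a diagonal functor.

\section{Bimodules and towers}\label{sec:bimod}

For stable presentable $\infty$-categories $\cat A$ and $\cat A'$, let $\cat M_n=\cat M_n(\cat A,\cat A')$ be the stable $\infty$-category of functors $\cat A^n\to\cat A'$ that preserve colimits in each variable. The $\infty$-category of \emph{symmetric sequences} is
\[ \Seq(\cat A,\cat A')=\prod_{n\geq1}\cat M_n^{h\Sigma_n}. \]
Let $U_n:\Seq(\cat A,\cat A')\to\cat M_n$ take the $n$th term and forget its symmetry. The $U_n$ preserve limits and colimits and are jointly conservative. The left and right adjoints of $U_n$ agree. They send $B$ to a sequence $\ind B$, concentrated in arity $n$, with underlying functor $\bigoplus_{\sigma\in\Sigma_n}B(X_{\sigma1},\dots,X_{\sigma n})$.

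Symmetric sequences have a composition product with unit $\one$. By \cite[Proposition 3.2.9]{BB1} it satisfies, naturally in $A$ and $A'$,
\begin{equation}\label{eq:partition}
U_n(A'\circ A)(X)\simeq\bigoplus_{\{J_1,\dots,J_r\}}U_rA'\big(U_{|J_1|}A(X_{J_1}),\dots,U_{|J_r|}A(X_{J_r})\big),
\end{equation}
where the sum is over the partitions of $\{1,\dots,n\}$ and $X_J=(X_i)_{i\in J}$.

An \emph{operad on $\cat A$} is an algebra in $\Seq(\cat A,\cat A)$. All our operads are therefore stable and non-unital. They are the objects of the \emph{Morita $(\infty,2)$-category} $\Mor$. Its morphisms from $O$ to $P$ are the $(P,O)$-bimodules, and they compose by the bar construction $N\circ_PM=|N\circ P^{\circ\bullet}\circ M|$. The $\infty$-category of $(P,O)$-bimodules is pointed and complete. The forgetful functor $V$ to symmetric sequences is conservative and has left adjoint $A\mapsto P\circ A\circ O$. We abbreviate $U_nV$ to $U_n$.

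Let $\Diff$ be the $(\infty,2)$-category of differentiable $\infty$-categories, with mapping $\infty$-categories $\cat F(\cat C,\cat D)$.

\begin{theorem}[{Blans--Blom \cite[Theorems 3.3.2 and 4.4.7]{BB1}}]\label{thm:BB}
The derivatives refine to a functor of $(\infty,2)$-categories $\der_*:\Diff\to\Mor$. It sends $\cat C$ to an operad $\der_*I_{\cat C}$ on $\Sp(\cat C)$ whose unit is an equivalence in arity $1$, and in all arities if $\cat C$ is stable. The composition maps
\[ \mu:\der_*G\circ\der_*F\to\der_*G\circ_{\der_*I_{\cat D}}\der_*F\simeq\der_*(GF) \]
are part of a lax functor structure on $V\der_*$.
\end{theorem}

We also use three standard facts from \cite{G} and \cite[Sections 6.1 and 6.2]{HA}. The functor $\der_*:\cat F(\cat C,\cat D)\to\cat B(\cat C,\cat D)$ preserves finite limits. The first derivatives of $\Sigma^\infty_{\cat C}$ and $\Omega^\infty_{\cat C}$ are identity functors. For stable source and target, $\der_n$ is an equivalence from finitary $n$-homogeneous functors to $\cat M_n^{h\Sigma_n}$, with inverse $A\mapsto(A\delta)_{h\Sigma_n}$.

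For an $\infty$-category $\cat X$, let $\Tow(\cat X)$ be the full subcategory of pro-objects spanned by the inverse sequences $\mathbf X=(X^k)_{k\geq0}$, so that
\[ \Hom(\mathbf X,\mathbf Y)\simeq\lim_j\colim_k\Hom(X^k,Y^j). \]
It contains $\cat X$ as the constant towers. The construction $\Tow$ is functorial, and the formula shows that it preserves finite products. If $\cat X$ is stable, then levelwise cofibre sequences are cofibre sequences of pro-objects, and a tower whose structure maps are eventually null is zero.

\begin{definition}
A map $f$ in $\Tow(\cat B(\cat C,\cat D))$ is a \emph{weak equivalence} if $U_nf$ is an equivalence in $\Tow(\cat M_n)$ for every $n$. A tower $\mathbf M$ of bimodules is \emph{steady} if every $U_n\mathbf M$ is equivalent to a constant tower. We apply both terms to towers of functors by first applying $\der_*$.
\end{definition}

Since $U_n$ preserves limits, $\mathbf M$ is steady if and only if $\lim\mathbf M\to\mathbf M$ is a weak equivalence. A map of steady towers is thus a weak equivalence if and only if it induces an equivalence on limits.

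Weak equivalences behave well because, in any one arity, the bar construction is finite and involves no orbits.

\begin{lemma}\label{lem:bar}
Let $P$ be an operad whose unit is an equivalence in arity $1$. As a functor of a right $P$-module $N$ and a left $P$-module $M$, the object $U_n(N\circ_PM)$ has a finite filtration whose quotients are functors of the $U_jN$ and $U_jM$ with $j\leq n$. The only quotient that involves $U_nM$ is $U_1N\circ U_nM$. The only one that involves $U_nN$ is $U_nN\circ(U_1M,\dots,U_1M)$.
\end{lemma}

\begin{proof}
By (\ref{eq:partition}), $U_n(N\circ P^{\circ a}\circ M)$ is a sum over the chains $\pi_0\leq\dots\leq\pi_a$ of partitions of $\{1,\dots,n\}$, each refining the next. The summand of a chain is a composite of the functors $U_{|J|}M$ for $J\in\pi_0$, of underlying terms of $P$, and of $U_{|\pi_a|}N$. The $i$th copy of $P$ contributes only terms of arity $1$ if and only if $\pi_{i-1}=\pi_i$.

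The $a$th quotient of the skeletal filtration is the $a$-fold suspension of the total cofibre of the cube of degeneracies. That cube is obtained by inserting the unit $\one\to P$ in each of the $a$ positions. On a given summand, the unit in position $i$ is an equivalence if $\pi_{i-1}=\pi_i$, and has zero source otherwise. The total cofibre is therefore the sum over the strict chains, and there are finitely many of these as $a$ varies. A strict chain involves $U_nM$ only if $\pi_0$ has one block, and $U_nN$ only if $\pi_a$ has $n$ blocks. Either condition forces $a=0$.
\end{proof}

For $M\in\cat B(\cat C,\cat D)$, put
\[ QM=\der_*\Sigma^\infty_{\cat D}\circ_{\der_*I_{\cat D}}M\circ_{\der_*I_{\cat C}}\der_*\Omega^\infty_{\cat C}\ \in\ \Seq(\Sp(\cat C),\Sp(\cat D)), \]
and write $Q_n=U_nQ$.

\begin{corollary}\label{cor:weak}
\textup{(1)} If $f$ and $g$ are weak equivalences of towers in $\cat B(\cat C,\cat D)$ and $\cat B(\cat D,\cat E)$, then $g\circ_{\der_*I_{\cat D}}f$ is a weak equivalence.

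\textup{(2)} A map $f$ of towers in $\cat B(\cat C,\cat D)$ is a weak equivalence if and only if $Q_nf$ is an equivalence in $\Tow(\cat M_n)$ for every $n$.
\end{corollary}

\begin{proof}
In (1), the map is an equivalence of pro-objects on each quotient in Lemma~\ref{lem:bar}. This also gives one direction of (2).

For the other direction, put $P=\der_*I_{\cat D}$, let $N$ be a bimodule with $U_1N$ the identity, and suppose that $N\circ_Pf$ is a weak equivalence. Assume inductively that $U_jf$ is an equivalence for $j<n$. By Lemma~\ref{lem:bar}, the maps $U_n(N\circ_Pf)$ and $U_nf$ then have equivalent cofibres, so $U_nf$ is an equivalence. The same induction works with $N$ on the right of $f$. Apply these two statements to $\der_*\Sigma^\infty_{\cat D}$ and $\der_*\Omega^\infty_{\cat C}$.
\end{proof}

\section{Realizing bimodules by towers of functors}\label{sec:real}

In this section and the next we fix $\cat C$ and $\cat D$, and write $\cat F=\cat F(\cat C,\cat D)$ and $\cat B=\cat B(\cat C,\cat D)$. Let $\cat T=\cat T(\cat C,\cat D)$ be the full subcategory of steady towers in $\Tow(\cat F)$, and define
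\[ \hder:\cat T\to\cat B,\qquad\hder\mathbf F=\lim_k\der_*F^k. \]

\begin{theorem}\label{thm:real}
The functor $\hder$ has a fully faithful right adjoint $\hPhi$, and so exhibits $\cat B$ as the localization of $\cat T$ at the weak equivalences. Each $\hPhi(M)$ is represented by a tower whose $k$th term is $k$-excisive.
\end{theorem}

\begin{corollary}
Two functors $F,G\in\cat F$ have equivalent bimodules of derivatives if and only if there are weak equivalences $F\to\mathbf H\leftarrow G$ for some tower $\mathbf H$.
\end{corollary}

To prove the theorem, we find a class of functors such that maps into them are determined by derivatives, and we resolve an arbitrary bimodule by the derivatives of those functors. We begin with a familiar property of cross-effects.

\begin{lemma}\label{lem:vanish}
Let $\cat Z$ and $\cat Y$ be stable $\infty$-categories and let $a\geq1$. Suppose that $T:\cat Z^a\to\cat Y$ is reduced in each variable, and that $G:\cat Z\to\cat Y$ is $(a-1)$-excisive. Then $\Nat(T\delta,G)$ and $\Nat(G,T\delta)$ are zero.
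\end{lemma}

\begin{proof}
The sum functor $\oplus:\cat Z^a\to\cat Z$ is both left and right adjoint to $\delta$. The two spectra are therefore $\Nat(T,G\oplus)$ and $\Nat(G\oplus,T)$. Since $\creff_aG\simeq0$, the functor $G\oplus$ is a finite limit of functors $G'p$, where $p:\cat Z^a\to\cat Z^{a-1}$ omits one variable. The functor $j$ that inserts $0$ in that variable is both left and right adjoint to $p$, and $Tj\simeq0$. Hence $\Nat(T,G'p)$ and $\Nat(G'p,T)$ vanish.
\end{proof}

\begin{definition}
For $B\in\cat M_n(\Sp(\cat C),\Sp(\cat D))$, let $H_B\in\cat F$ be the $n$-homogeneous functor
\[ H_B(x)=\Omega^\infty_{\cat D}B(\Sigma^\infty_{\cat C}x,\dots,\Sigma^\infty_{\cat C}x). \]
A functor is \emph{$\Sigma$-free} if it lies in the smallest full subcategory of $\cat F$ that contains all the $H_B$, for all $n$, and is closed under finite limits.
\end{definition}

The next proposition is a form of the principle, going back to McCarthy \cite{Mc}, that free symmetric group actions carry no Tate data. Closely related statements appear in \cite{AC2}, \cite{Ma} and \cite[Corollaries B and C]{BB2}.

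\begin{proposition}\label{prop:free}
\textup{(1)} For $B\in\cat M_n$ there is an equivalence, natural in $M\in\cat B$,
\[ \Hom_{\cat B}(M,\der_*H_B)\simeq\Hom_{\cat M_n}(Q_nM,B). \]

\textup{(2)} If $H$ is $\Sigma$-free, then $\der_*:\Hom_{\cat F}(F,H)\to\Hom_{\cat B}(\der_*F,\der_*H)$ is an equivalence for every $F\in\cat F$.

\textup{(3)} A map of towers of bimodules is a weak equivalence if and only if it is inverted by $\Hom(-,\der_*H)$ for every $\Sigma$-free $H$.
\end{proposition}

\begin{proof}
The two stabilization adjunctions are adjunctions in $\Diff$. They make
\[ q:\cat F\to\cat F(\Sp(\cat C),\Sp(\cat D)),\qquad qF=\Sigma^\infty_{\cat D}F\Omega^\infty_{\cat C}, \]
left adjoint to $z:G\mapsto\Omega^\infty_{\cat D}G\Sigma^\infty_{\cat C}$. Their images in $\Mor$ give in the same way a right adjoint $Z$ to $Q$. Since $\der_*$ is a functor of $(\infty,2)$-categories, we have equivalences $\der_*q\simeq Q\der_*$ and $\der_*z\simeq Z\der_*$ compatible with the units.

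Now $H_B=z(B\delta)$. Since $B\delta\simeq((\ind B)\delta)_{h\Sigma_n}$, we have $\der_*(B\delta)\simeq\ind B$. Thus $\der_*H_B\simeq Z\ind B$, which proves (1).

Both sides of (2) preserve finite limits in $H$, so we may take $H=H_B$. The compatible adjunctions then identify the map in (2) with
\[ \der_*:\Hom(G,B\delta)\to\Hom(\der_*G,\der_*(B\delta)) \]
for $G=qF$. We claim that both sides, as functors of $G$, invert the maps $G\to P_nG\leftarrow D_nG$. For the right side this holds because $\der_*(B\delta)$ is concentrated in arity $n$. For the left side it holds because $B\delta$ is $n$-excisive and, by Lemma~\ref{lem:vanish}, $\Nat(P_{n-1}G,B\delta)\simeq0$. We may therefore assume that $G$ is $n$-homogeneous. In that case the map is an equivalence by the classification of homogeneous functors.

A map of pro-objects in $\cat M_n$ is an equivalence if and only if it is inverted by $\Hom(-,B)$ for all $B\in\cat M_n$. So (1) and Corollary~\ref{cor:weak}(2) give (3) with $H$ ranging over the $H_B$. It extends to all $\Sigma$-free $H$ because $\Hom(\mathbf M,\der_*(-))$ preserves finite limits for any tower $\mathbf M$.
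\end{proof}

The following construction is modelled on the homology approximation towers of Dror and Dwyer \cite{Dr,DD}. The $Q_n$ take the place of homology, and the $H_B$ that of Eilenberg--Mac\,Lane spaces.

\begin{lemma}\label{lem:resolve}
For each $M\in\cat B$ there is a tower $\mathbf H$ of $\Sigma$-free functors, with $H^k$ being $k$-excisive, and a weak equivalence $M\to\der_*\mathbf H$.
\end{lemma}

\begin{proof}
Start with $H^0=*$. Suppose that we have $H^k$ and a map $f^k:M\to\der_*H^k$, and let $B^k_n$ be the cofibre of $Q_nf^k$. The map $Q_n\der_*H^k\to B^k_n$ comes with a nullhomotopy of its restriction to $Q_nM$. By Proposition~\ref{prop:free}(1) and (2), these data correspond to a map $h_n:H^k\to H_{B^k_n}$ and a nullhomotopy of $(\der_*h_n)f^k$. Let $H^{k+1}$ be the fibre of
\[ (h_n)_n:H^k\to\prod_{n\leq k+1}H_{B^k_n}. \]
It is $\Sigma$-free and $(k+1)$-excisive. Since $\der_*$ preserves finite limits, the nullhomotopies determine a lift $f^{k+1}:M\to\der_*H^{k+1}$ of $f^k$.

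Let $n\leq k+1$. By construction, the nullhomotopy of $(\der_*h_n)f^k$ is the restriction along $f^{k+1}$ of a nullhomotopy of $\der_*H^{k+1}\to\der_*H_{B_n^k}$. Applying Proposition~\ref{prop:free}(1) again, we see that the canonical nullhomotopy of $Q_nM\to B^k_n$ extends to a nullhomotopy of $Q_n\der_*H^{k+1}\to B^k_n$. This says that the induced map of cofibres $B^{k+1}_n\to B^k_n$ is null.

For each $n$, the tower $(B_n^k)_k$ is therefore zero as a pro-object, and $Q_nM\to Q_n\der_*\mathbf H$ is an equivalence. Corollary~\ref{cor:weak}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Given $M$, choose $\mathbf H$ as in Lemma~\ref{lem:resolve}. It is steady, and $M\simeq\hder\mathbf H$. For a steady tower $\mathbf F$, consider the maps
\[ \Hom(\mathbf F,H^k)\to\Hom(\der_*\mathbf F,\der_*H^k)\to\Hom(\hder\mathbf F,\der_*H^k). \]
The first is a colimit of equivalences by Proposition~\ref{prop:free}(2). The second is an equivalence by Proposition~\ref{prop:free}(3), because $\hder\mathbf F\to\der_*\mathbf F$ is a weak equivalence. Taking the limit over $k$, we find that
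\[ \hder:\Hom_{\cat T}(\mathbf F,\mathbf H)\to\Hom_{\cat B}(\hder\mathbf F,M) \]
is an equivalence. So the right adjoint exists, its value at $M$ is $\mathbf H$, and the counit is an equivalence. A functor with a fully faithful right adjoint is the localization at the maps that it inverts \cite[5.2.7.12]{HTT}. For $\hder$ these are the weak equivalences.
\end{proof}

\section{Natural operations on derivatives}\label{sec:ops}

Let $\cat X$ have sequential limits. Recall that $\Theta:\cat B\to\cat X$ is \emph{continuous} if $\Theta(M)\to\lim_k\Theta(M^k)$ is an equivalence for every weak equivalence $M\to\mathbf M$ with constant source.

\begin{example}\label{ex:cont}
A functor that factors through $(U_1,\dots,U_n)$ takes weak equivalences to equivalences of pro-objects, and so is continuous. A functor that preserves sequential limits is continuous, because $M\simeq\lim\mathbf M$ for every weak equivalence $M\to\mathbf M$. By Corollary~\ref{cor:weak}(1), a continuous functor remains so when precomposed with the relative composition product with a fixed bimodule, on either side.
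\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:real} gives a natural weak equivalence
\[ w_M:M\simeq\hder\hPhi(M)\to\der_*\hPhi(M). \]
For $F\in\cat F$ it also gives a unit map $v_F:F\to\hPhi(\der_*F)$. A triangle identity, together with the naturality of $\hder\mathbf F\to\der_*\mathbf F$, shows that $\der_*v_F\simeq w_{\der_*F}$, naturally in $F$.

For a functor $T$ with values in $\cat X$, write $\widehat T$ for its extension $(Y^k)_k\mapsto\lim_kT(Y^k)$ to towers. Define functors
\[ r:\Fun(\cat B,\cat X)\to\Fun(\cat F,\cat X),\qquad e:\Fun(\cat F,\cat X)\to\Fun(\cat B,\cat X) \]
by $r\Psi=\Psi\der_*$ and $eT=\widehat T\hPhi$. Then $w$ induces a natural transformation $a:\mathrm{id}\to er$, and $v$ induces $b:\mathrm{id}\to re$. By the previous paragraph, $r(a_\Psi)\simeq b_{r\Psi}$ for every $\Psi$. Since $\Theta$ is continuous, $a_\Theta$ is an equivalence, and hence so is $b_{r\Theta}$.

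Consider the maps
\[ \Hom(\Psi,\Theta)\xrightarrow{r}\Hom(r\Psi,r\Theta)\xrightarrow{s}\Hom(\Psi,er\Theta)\xrightarrow{r}\Hom(r\Psi,rer\Theta), \]
where $s(\alpha)=e(\alpha)\,a_\Psi$. By the naturality of $a$, the composite of the first two is postcomposition with $a_\Theta$. The composite of the last two sends $\alpha$ to $re(\alpha)\,b_{r\Psi}$, so by the naturality of $b$ it is postcomposition with $b_{r\Theta}$. Both composites are equivalences, and therefore all three maps are.
\end{proof}

\begin{corollary}\label{cor:monad}
\textup{(1)} The functor $\der_*:\cat F\to\cat B$ is codense. That is, for all $M,N\in\cat B$,
\[ \Hom_{\cat B}(N,M)\simeq\Hom_{F\in\cat F}\big(\Hom(M,\der_*F),\Hom(N,\der_*F)\big). \]

\textup{(2)} Let $T$ be any monad on $\Seq(\Sp(\cat C),\Sp(\cat D))$. The space of $T$-algebra structures on $\der_*F$ that are natural in $F\in\cat F$ is equivalent to the space of monad maps
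\[ T\to\der_*I_{\cat D}\circ(-)\circ\der_*I_{\cat C}. \]
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:A} to corepresentable functors and use the Yoneda lemma. For (2), let $L$ be the left adjoint of $V$. Since $V$ is continuous, for every endofunctor $T$ we have
\[ \Hom(T,VL)\simeq\Hom(TV,V)\simeq\Hom(TV\der_*,V\der_*). \]
So the action of $VL$ on $V\der_*$ exhibits $VL$ as an endomorphism object of $V\der_*$. The claim is the universal property of endomorphism objects \cite[Section 4.7.1]{HA}.
\end{proof}

\begin{example}\label{ex:orbits}
Theorem~\ref{thm:A} is false for general $\Theta$. Take $\cat C=\cat D=\Sp$, so that bimodules are symmetric sequences of spectra. Let $\Psi(M)=M_1$ and $\Theta(M)=\Sigma(M_2)_{h\Sigma_2}$. Then $\Nat(\Psi,\Theta)\simeq0$, because $\Theta$ vanishes on the image of the left adjoint of $\Psi$.

On the other hand, the connecting map $P_1F(S)\to\Sigma D_2F(S)$ is a natural transformation $\Psi\der_*\to\Theta\der_*$. To see that it is not null, let $F$ be the finitary functor given on finite spectra by $(H\mathbb Z\wedge X\wedge X)^{h\Sigma_2}$. The sequence $D_2F\to P_2F\to P_1F$ is the norm sequence. At $X=S$ it induces $\mathbb Z\xrightarrow{2}\mathbb Z\to\mathbb Z/2$ on $\pi_0$, which does not split.
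\end{example}

\section{Derivatives as natural transformation objects}\label{sec:nat}

We now specialize to operations of the type in (\ref{eq:ching}), allowing derivatives of any order in the source. Fix $F\in\cat F(\cat C,\cat D)$ and $X\in\Sp(\cat C)^n$, and write $P=\der_*I_{\cat D}$. For a surjection $f:\{1,\dots,n\}\to\{1,\dots,m\}$ with fibres $J_1,\dots,J_m$, put
\[ Z_f=\big(\der_{|J_1|}F(X_{J_1}),\dots,\der_{|J_m|}F(X_{J_m})\big)\in\Sp(\cat D)^m. \]

\begin{theorem}\label{thm:mn}
For $Y\in\Sp(\cat D)^m$ there is an equivalence
\[ \Nat_{G:\cat D\to\Sp}\big(\der_mG(Y),\,\der_n(GF)(X)\big)\simeq\bigoplus_f\Nat_{A\in\cat M_m(\Sp(\cat D),\Sp)}\big(A(Y),A(Z_f)\big), \]
where the sum is over all surjections $f$ as above.
\end{theorem}

\begin{proof}
The objects of $\cat B(\cat D,\Sp)$ are right $P$-modules. Define
\[ \Psi(M)=U_mM(Y),\qquad\Theta(M)=U_n(M\circ_P\der_*F)(X). \]
By the chain rule, the left side of the statement is $\Nat(\Psi\der_*,\Theta\der_*)$. All shifts of $\Theta$ are continuous by Example~\ref{ex:cont}, so Theorem~\ref{thm:A} identifies this spectrum with $\Nat(\Psi,\Theta)$.

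The functor $U_m$ on right $P$-modules has left adjoint $\ell A=(\ind A)\circ P$. Precomposition with $U_m$ is then left adjoint to precomposition with $\ell$, so
\[ \Nat(\Psi,\Theta)\simeq\Nat_A\big(A(Y),\Theta(\ell A)\big). \]
Finally, $\Theta(\ell A)\simeq U_n((\ind A)\circ\der_*F)(X)\simeq\bigoplus_fA(Z_f)$ by (\ref{eq:partition}).
\end{proof}

The \emph{canonical map} in Theorem~\ref{thm:B}(2) sends a map $Y\to\der_nF(X)$ to the natural transformation
\[ \der_1G(Y)\to\der_1G(\der_nF(X))\xrightarrow{\mu}\der_n(GF)(X). \]
The following example will show that it need not be an equivalence.

\begin{example}\label{ex:boolean}
Let $\mathbb B$ be a non-trivial complete Boolean algebra without atoms, such as the regular open subsets of $\mathbb R$. Let $\cat A$ be the $\infty$-category of sheaves of spectra on the locale $\mathbb B$. It is stable and presentable, hence differentiable. It is non-zero because the constant sheaf $\mathbb Z$ is non-zero. We claim that $\cat A^\vee\simeq0$.

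For $W\in\cat A$ and $b\in\mathbb B$, let $W_b$ be the extension by zero of $W|_b$. If $b$ is the join of pairwise disjoint elements $b_i$, then $W_b\simeq\bigoplus_iW_{b_i}$. Suppose that $A\in\cat A^\vee$ and that $x\in\pi_*A(W)$ is non-zero. Write $x_b$ for its component in the summand $\pi_*A(W_b)$.

Choose a maximal family of pairwise disjoint non-zero $b$ with $x_b=0$, and let $c$ be the complement of its join. Then $c\neq0$ because $x\neq0$. By maximality, $x_b\neq0$ whenever $0\neq b\leq c$. As there are no atoms, $c$ is the join of infinitely many pairwise disjoint non-zero elements. So $x_c$ is an element of a direct sum with infinitely many non-zero components, which is impossible.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (1), consider the following spectrum-valued functors on the stable $\infty$-category $\cat B(\cat D,\Sp(\cat D))$ of right $P$-modules:
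\begin{align*}
\Psi(M)&=\Nat(I_{\Sp(\cat D)},U_1M)\simeq\Map(P,M),\\
\Theta(M)&=\Map\big(Y,U_n(M\circ_P\der_*F)(X)\big).
\end{align*}
The second is exact, and its shifts are continuous. By the chain rule and Theorem~\ref{thm:A}, the right side of (1) is $\Nat(\Psi,\Theta)$. By the stable Yoneda lemma this is $\Theta(P)\simeq\Map(Y,\der_nF(X))$.

For (2), take $m=1$ in Theorem~\ref{thm:mn}. The canonical map is restricted from one defined on all right modules $M$, which uses the natural map $U_1M\circ\der_nF\to U_n(M\circ_P\der_*F)$ in place of $\mu$. For $M=\ell A$, that natural map is the equivalence used at the end of the proof of Theorem~\ref{thm:mn}. The canonical map is thereby identified with
\[ \Map(Y,\der_nF(X))\to\Nat_{A\in\Sp(\cat D)^\vee}\big(A(Y),A(\der_nF(X))\big), \]
which is the effect of the evaluation functor on mapping spectra. It is an equivalence if evaluation is fully faithful. The converse follows by taking $F=I_{\cat D}$ and $n=1$. Evaluation is an equivalence if $\Sp(\cat D)$ is dualizable. It is not fully faithful if $\cat D$ is the $\infty$-category $\cat A$ of Example~\ref{ex:boolean}.
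\end{proof}

\begin{example}
If $\cat D$ is compactly generated then so is $\Sp(\cat D)$ \cite[1.4.3.7]{HA}, which is therefore dualizable. This recovers (\ref{eq:ching}). The formula also holds when $\cat D$ is the $\infty$-category of sheaves of pointed spaces on a locally compact Hausdorff space, whose stabilization is dualizable (see \cite{E}). That $\infty$-category fails to be compactly generated already for the real line, by \cite{N}.
\end{example}

\section{Composition maps and Day convolution}\label{sec:comp}

Theorem~\ref{thm:C} follows from a calculation of operations in several variables. Fix differentiable $\infty$-categories $\cat C_0,\dots,\cat C_k$ with $k\geq1$, and write $O_i=\der_*I_{\cat C_i}$. In this section the variables $F_i$, $M_i$ and $A_i$ range over $\cat F(\cat C_i,\cat C_{i-1})$, $\cat B(\cat C_i,\cat C_{i-1})$ and $\Seq(\Sp(\cat C_i),\Sp(\cat C_{i-1}))$ respectively.

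\begin{theorem}\label{thm:comp}
Restriction along $\der_*$, followed by composition with $\mu$, is an equivalence
\[ \Nat_{(A_i)}(A_1\circ\dots\circ A_k,\,A_1\circ\dots\circ A_k)\xrightarrow{\sim}\Nat_{(F_i)}\big(\der_*F_1\circ\dots\circ\der_*F_k,\,\der_*(F_1\cdots F_k)\big), \]
where all the functors take values in symmetric sequences.
\end{theorem}

\begin{proof}
The functor $V(M_1\circ_{O_1}\dots\circ_{O_{k-1}}M_k)$ is continuous in each variable by Example~\ref{ex:cont}. Apply Theorem~\ref{thm:A} to one variable at a time, taking for $\cat X$ the $\infty$-category of functors of the other variables. With the chain rule, this identifies the target of our map with
\[ \Nat_{(M_i)}\big(VM_1\circ\dots\circ VM_k,\,V(M_1\circ_{O_1}\dots\circ_{O_{k-1}}M_k)\big). \]
Using the left adjoint of $V$, as in the proof of Theorem~\ref{thm:mn}, we rewrite this as
\[ \Nat_{(A_i)}\big(A_1\circ\dots\circ A_k,\,O_0\circ A_1\circ O_1\circ\dots\circ A_k\circ O_k\big). \]
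Our map becomes postcomposition with the natural transformation $\iota$ that inserts the units $\one\to O_i$. We must show that the spectrum of natural transformations from $A_1\circ\dots\circ A_k$ to the cofibre $K$ of $\iota$ is zero. That spectrum is
\[ \prod_{n\geq 1}\Nat\big(U_n(A_1\circ\dots\circ A_k),U_nK\big)^{h\Sigma_n}. \]

By (\ref{eq:partition}), the source and target of $U_n\iota$ are finite sums of composites of underlying terms of the $A_i$ and $O_i$. Give a term of arity $m$ the weight $m-1$. In each composite the weights add up to $n-1$. The map $U_n\iota$ is the inclusion of the composites in which all terms of the $O_i$ have arity $1$. So the terms of the $A_i$ have total weight $n-1$ in any summand $E$ of the source, and total weight less than $n-1$ in any summand $E'$ of $U_nK$.

It follows that some term $U_mA_i$ occurs $a$ times in $E$ and $b$ times in $E'$, with $a>b$. Regard $E$ and $E'$ as functors of the $m$th term of $A_i$, with values in functors of all the remaining terms. Then $E=T\delta$ and $E'=T'\delta$, where $T$ and $T'$ are exact in each of $a$ and $b$ variables respectively. In particular $E'$ is $b$-excisive, and Lemma~\ref{lem:vanish} gives $\Nat(E,E')\simeq0$.
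\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For monoidal $\infty$-categories $\cat V$ and $\cat W$, Day convolution \cite[Section 2.2.6]{HA} makes $\Fun(\cat V,\cat W)$ into a non-symmetric $\infty$-operad whose algebras are the lax monoidal functors. Its multi-morphisms from $T_1,\dots,T_k$ to $T$ are the natural transformations
\[ T_1(-)\otimes\dots\otimes T_k(-)\to T(-\otimes\dots\otimes-). \]

Take $\cat V=\cat F(\cat C,\cat C)$ and $\cat W=\Seq(\Sp(\cat C),\Sp(\cat C))$. Precomposition with the lax monoidal functor $\der_*$ is a map of $\infty$-operads $\Fun(\cat W,\cat W)\to\Fun(\cat V,\cat W)$ that sends the identity functor to $\der_*$. On $k$-ary endomorphisms of these two objects it induces the map of Theorem~\ref{thm:comp} if $k\geq1$. If $k=0$ it induces $\Hom(\one,\one)\to\Hom(\one,\der_*I_{\cat C})$, which is an equivalence because $\one$ is concentrated in arity $1$. It is therefore an equivalence of endomorphism operads, and so induces an equivalence of spaces of algebra structures.
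\end{proof}

\section{Stable operads as a localization}\label{sec:morita}

We now let $\cat C$ and $\cat D$ vary. We regard $(\infty,2)$-categories as enriched in $\infty$-categories, so that any construction preserving finite products can be applied to their mapping $\infty$-categories \cite{GH}. We use this for $\Tow$, and for the localization of an $\infty$-category at a class of weak equivalences, which preserves finite products by \cite[4.1.7.2]{HA}.

Apply $\Tow$ to $\Diff$. By the chain rule and Corollary~\ref{cor:weak}(1), composition of towers of functors preserves weak equivalences. It also preserves steadiness, since a tower of bimodules is steady exactly when it receives a weak equivalence from a constant tower. We obtain an $(\infty,2)$-category $\Diff^{\mathrm{tow}}$ with mapping $\infty$-categories $\cat T(\cat C,\cat D)$. Inverting the weak equivalences in each of these gives an $(\infty,2)$-category $\Diff^{\mathrm{tow}}[W^{-1}]$. Its definition refers only to the individual derivatives $\der_n$, and not to any operad or module structure on them.

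The next result, with Theorem~\ref{thm:real}, completes the proof of Theorem~\ref{thm:D}.

\begin{theorem}\label{thm:morita}
The functor $\der_*:\Diff\to\Mor$ extends to an equivalence of $(\infty,2)$-categories
\[ \Diff^{\mathrm{tow}}[W^{-1}]\simeq\Mor. \]
\end{theorem}

For essential surjectivity we need to know that every operad arises from an identity functor. Versions of this are due to Ching \cite[Theorem 0.5]{C} and to Blans and Blom \cite[Theorem E]{BB2}. We include an argument for the form that we use. For an operad $O$ on $\cat A$, let $\Alg_O$ be the $\infty$-category of algebras over the monad $\Lambda_O(X)=\bigoplus_nO_n(X,\dots,X)_{h\Sigma_n}$. This monad is reduced and finitary, so $\Alg_O$ is differentiable.

\begin{lemma}\label{lem:surj}
There is an equivalence $\der_*I_{\Alg_O}\simeq O$ in $\Mor$, under which the derivatives of the forgetful functor $u:\Alg_O\to\cat A$ correspond to the right $O$-module $O$.
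\end{lemma}

\begin{proof}
By \cite[Theorem G]{BB2}, the functor of $(\infty,2)$-categories $A\mapsto\der_*\Lambda_A$ on symmetric sequences is equivalent to the identity. In particular $\der_*\Lambda_O\simeq O$ as operads. The free--forgetful adjunction lies in $\Diff$. So $\der_*u:\der_*I_{\Alg_O}\to\one$ is a right adjoint in $\Mor$ whose monad is $O$.

For any operad $R$, composition with $\der_*u$ is a functor
\[ \Mor(R,\der_*I_{\Alg_O})\to\Mor(R,\one) \]
that preserves geometric realizations. The functor $\der_1u\simeq u\Omega^\infty$ is exact. If it kills $X$, then $\Omega^\infty\Sigma^jX\simeq*$ for all $j$, so it is conservative. By Lemma~\ref{lem:bar} and induction on arity, composition with $\der_*u$ is conservative too. It is therefore monadic, by the Barr--Beck theorem \cite[4.7.3.5]{HA}.

Thus $\der_*u$ exhibits $\der_*I_{\Alg_O}$ as an Eilenberg--Moore object in $\Mor$ for the monad $O$ on $\one$. The morphism $O\to\one$ given by the right module $O$ has the same universal property, since composition with it forgets a left $O$-action. The lemma follows from the uniqueness of Eilenberg--Moore objects.
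\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Factor $\der_*$ as $\Diff\to\mathbf B\to\Mor$, where $\mathbf B$ has the objects of $\Diff$ and the mapping $\infty$-categories $\cat B(\cat C,\cat D)$. The second functor is an equivalence by Lemma~\ref{lem:surj}. Form $\mathbf B^{\mathrm{tow}}[W^{-1}]$ from steady towers of bimodules, in the same way as above. Derivatives and constant towers give functors
\[ \Diff^{\mathrm{tow}}[W^{-1}]\longrightarrow\mathbf B^{\mathrm{tow}}[W^{-1}]\longleftarrow\mathbf B \]
under $\Diff$, both the identity on objects.

The limit functor from steady towers in $\cat B(\cat C,\cat D)$ to $\cat B(\cat C,\cat D)$ has a fully faithful left adjoint and inverts exactly the weak equivalences. It therefore identifies the mapping $\infty$-categories of $\mathbf B^{\mathrm{tow}}[W^{-1}]$ with the $\cat B(\cat C,\cat D)$. Under this identification, the right-hand functor is the identity on mapping $\infty$-categories. The left-hand functor is induced by $\hder$, and so is an equivalence by Theorem~\ref{thm:real}.
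\end{proof}

We finish by comparing Theorem~\ref{thm:morita} with the conjecture at the end of \cite[Section 5]{C}. For $\cat C$ pointed and compactly generated, Ching's functor $\eta$ sends $x\in\cat C$ to an algebra over his operad whose underlying functor $\Sp(\cat C)^{op}\to\Sp$ is
\[ \eta(x)(Y)=\Nat_{G:\cat C\to\Sp}\big(\der_1G(Y),G(x)\big). \]
We will use the following formula, valid for compact $y\in\cat C$, from \cite[Section 2]{C}:
\begin{equation}\label{eq:prorep}
\der_1G(\Sigma^\infty_{\cat C}y)\simeq\colim_L\Nat\big(\Sigma^\infty\Sigma^L\Omega^L\Hom_{\cat C}(y,-),\,G\big).
\end{equation}

\begin{proposition}\label{prop:eta}
The functor $\eta$ is zero for every pointed compactly generated $\cat C$.
\end{proposition}

\begin{proof}
By (\ref{eq:prorep}) and the stable Yoneda lemma,
\[ \eta(x)(\Sigma^\infty_{\cat C}y)\simeq\lim_L\Sigma^\infty\Sigma^L\Omega^L\Hom_{\cat C}(y,x). \]
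The $L$th term is $L$-connective, so the limit vanishes by the Milnor sequence. The functor $\eta(x)$ takes colimits in $\Sp(\cat C)$ to limits, and the objects $\Sigma^\infty_{\cat C}y$ generate $\Sp(\cat C)$ under colimits and desuspensions. Hence $\eta(x)\simeq0$.
\end{proof}

\begin{remark}
The conjecture asks that $\eta$ be the unit of a quasi-adjunction made up of adjunctions $\der_*\dashv\Phi$ between functors $\cat C\to\Alg_O$ and $(O,\der_*I_{\cat C})$-bimodules. The unit is then the value of $\Phi$ on the identity bimodule. For $\cat C=\Sp$ the operad is trivial, and
\[ \Hom(I_{\Sp},\Phi(\one))\simeq\Hom(\one,\one)\simeq\Omega^\infty S. \]
So $\Phi(\one)$ is non-zero, and Proposition~\ref{prop:eta} disproves the conjecture.

Theorem~\ref{thm:real} and Lemma~\ref{lem:surj} do give adjunctions $\hder\dashv\hPhi$ of the conjectured shape, with steady towers in place of functors. The value of $\hPhi$ on the identity bimodule is a tower of polynomial functors $\cat C\to\Alg_{\der_*I_{\cat C}}$, and it is invertible in $\Diff^{\mathrm{tow}}[W^{-1}]$.
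\end{remark}

\begin{example}
Let $\cat C=\Top$ be pointed spaces, and put $O=\der_*I_{\Top}$. Consider the tower $\mathbf E$ with $E^L=\Sigma^\infty\Sigma^L\Omega^L$, whose limit is the underlying spectrum of $\eta$. Regard $O$ as a free right module. By (\ref{eq:prorep}),
\[ \Hom(\mathbf E,G)\simeq\Omega^\infty\der_1G(S)\simeq\Hom(O,\der_*G) \]
naturally in $G:\Top\to\Sp$. By the Yoneda lemma, this equivalence is given by applying $\der_*$ and restricting along a map $O\to\der_*\mathbf E$. Taking $G$ to be $\Sigma$-free, we see from Proposition~\ref{prop:free}(2) and (3) that this map is a weak equivalence. So Ching's tower is steady and has the expected derivatives. They are lost only on passing to its limit.

No single functor $G$ has $\der_*G\simeq O$; compare the divided power structures of \cite{AC2}. Otherwise, the displayed equivalence would make $O$ a retract of some $\der_*E^L$. By \cite[Section 7]{G}, the spectrum $\der_2E^L$ is a suspension of the dual of the quotient of $S^L\wedge S^L$ by its diagonal. It is thus built from finitely many free $\Sigma_2$-cells, and $(H\mathbb F_2\wedge\der_2E^L)^{t\Sigma_2}\simeq0$. But $O_2\simeq S^{-1}$, so $(H\mathbb F_2\wedge O_2)^{t\Sigma_2}\not\simeq0$.

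By Lemma~\ref{lem:surj}, it follows that no functor $\Top\to\Alg_O$ has the identity bimodule as its derivatives. The towers in Theorem~\ref{thm:D} therefore cannot be replaced by functors.
\end{example}

\end{document}
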